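\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\ex{\textup{ex}}
\def\Forb{\textup{Forb}}

\title{The number of hypergraphs without loose cycles:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_k$ denote the loose cycle with $k$ edges. We give a short proof that for all $r,k\ge 3$ there are fewer than $2^{4rk\,n^{r-1}}$ $r$-uniform hypergraphs on $[n]$ with no copy of $C_k$. This contains the main theorem of Mubayi and Wang, as well as the stronger bound that they conjectured and that Balogh, Narayanan and Skokan proved.

The argument consists of greedy choices. It uses no containers, supersaturation, Ramsey theory or Tur\'an-type theorem. For $r=3$, the edges are located by means of a maximal linear subgraph and a maximal matching in each link. For $r>3$, they are located by means of small vertex covers in the links of pairs.
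\end{abstract}

\section{Introduction}

Every Tur\'an problem comes with a counting problem. For an $r$-uniform hypergraph ($r$-graph) $F$, let $\Forb_r(n,F)$ be the family of $r$-graphs on $[n]=\{1,\ldots,n\}$ that are $F$-free, meaning that they have no subgraph isomorphic to $F$. Let $\ex_r(n,F)$ be the largest size of a member of this family. Counting the subgraphs of one extremal example, and then all $r$-graphs with at most $\ex_r(n,F)$ edges, gives
$$2^{\ex_r(n,F)}\le |\Forb_r(n,F)|\le 2^{O(\ex_r(n,F)\log n)}.$$
If $F$ is not $r$-partite, the exponent on the left is asymptotically correct, by theorems of Erd\H os, Frankl and R\"odl~\cite{EFR} and of Nagle, R\"odl and Schacht~\cite{NRS}. If $F$ is $r$-partite, even removing the logarithm on the right can be hard. Kleitman and Winston~\cite{KW} did so for the graph $4$-cycle, and Morris and Saxton~\cite{MS} proved that $|\Forb_2(n,C_{2l})|=2^{O(n^{1+1/l})}$ for all $l\ge2$. Our subject is the following hypergraph version of a cycle.

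\begin{definition}
For $r,k\ge 3$, the $r$-uniform \emph{loose cycle} $C_k$ is obtained from a graph cycle of length $k$ by adding $r-2$ new vertices to each edge, with different edges receiving disjoint sets of new vertices.
\end{definition}

F\"uredi and Jiang~\cite{FJ} and Kostochka, Mubayi and Verstra\"ete~\cite{KMV} determined $\ex_r(n,C_k)$ for large $n$; it has order $n^{r-1}$. Mubayi and Wang~\cite{MW} took up the counting problem and showed that, for some $c=c(r,k)$,
\begin{equation}\label{eq:MW}
|\Forb_r(n,C_k)|<
\begin{cases}
2^{cn^2} & \text{if $r=3$ and $k$ is even,}\\
2^{cn^{r-1}(\log n)^{(r-3)/(r-2)}} & \text{if $r>3$.}
\end{cases}
\end{equation}
Their proof uses decompositions into complete partite hypergraphs and, for $r=3$, a quantitative canonical Ramsey theorem. With a different decomposition, Han and Kohayakawa~\cite{HK} lowered the exponent for $r>3$ to $O(n^{r-1}\log\log n)$.

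Mubayi and Wang conjectured that the exponent is $O(n^{r-1})$ for all $r,k\ge3$. Balogh, Narayanan and Skokan~\cite{BNS} confirmed this by proving a balanced supersaturation theorem for $C_k$ and then iterating the hypergraph container theorem of~\cite{BMS,ST}. Ferber, McKinley and Samotij~\cite{FMS} gave a second proof, in which the supersaturation needed for containers is derived from the bound on $\ex_r(n,C_k)$. More elaborate arguments have since given the exponent $(1+o(1))\ex_r(n,C_k)$. This is due to Jiang and Longbrake~\cite{JL} for $r\ge5$ and to Balogh, Garcia and Methuku~\cite{BGM} in general. Apart from the case $r=k=3$ in~\cite{BGM}, these proofs also use containers.

We show that the order of magnitude of the exponent can be found without any of this machinery.

\begin{theorem}\label{Main} {\bf (Main Result)}
For all integers $r,k\ge 3$ and $n\ge1$,
$$|\Forb_r(n,C_k)|<2^{4rk\,n^{r-1}}.$$
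\end{theorem}

As $\log n\ge1$ for $n\ge 2$, Theorem~\ref{Main} implies both cases of~\eqref{eq:MW}. It also implies the main theorem of~\cite{BNS}. For fixed $r$ and large $n$, the exponent has the right order in both $n$ and $k$, because the $r$-sets that meet a given set of $\lfloor(k-1)/2\rfloor$ vertices form a $C_k$-free $r$-graph.

Our contribution is the proof, which relies on no outside result. Given a $C_k$-free $r$-graph $H$, we write down a list of $O(n^{r-1})$ sets that includes every edge of $H$ and can be described with $O(n^{r-1})$ bits. One further bit for each set on the list then determines $H$. The list is defined directly from $H$, and to bound its length we only ever need to find a single cycle, greedily.

\subsection{Definitions and notations}

We identify a hypergraph with its edge set, and abbreviate $\{x,y\}$ and $\{x,y,z\}$ to $xy$ and $xyz$. The graph $\partial_2H$ consists of the pairs that lie in some edge of $H$. A hypergraph is \emph{linear} if each pair lies in at most one edge. The \emph{link} of a vertex $z$ in a $3$-graph $H$ is the graph $L_z=\{xy: xyz\in H\}$. A \emph{loose path from $u$ to $v$} is obtained from a graph path with ends $u$ and $v$ in the same way that $C_k$ is obtained from a graph cycle.

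For a graph $G$ and vertex sets $A$ and $B$, which may overlap, we put
$$G(A,B)=\{(x,y)\in A\times B: xy\in G\}.$$
The word \emph{maximal} refers to inclusion, and logarithms are binary.

\section{Proof of the main result}

We first describe the lists, in Theorem~\ref{Structure}, and then do the counting.

\subsection{Main technical statement}

\begin{theorem}\label{Structure}
Let $r,k\ge3$ and let $H$ be a $C_k$-free $r$-graph on $[n]$.
\begin{enumerate}[\upshape(a)]
\item If $r>3$, then each pair $p\subset[n]$ can be assigned a set $W_p\subset[n]\setminus p$ with $|W_p|\le rk$ so that the following holds. Every edge $e\in H$ contains a pair $p$ with $e\cap W_p\ne\emptyset$.
\item If $r=3$, then there are a graph $G$ on $[n]$ and, for each $z\in[n]$, sets $A_z,B_z\subset[n]$ with $|G(A_z,B_z)|\le 12(k-1)n$ so that the following holds. Every edge of $H$ can be written as $xyz$ with $(x,y)\in G(A_z,B_z)$.
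\end{enumerate}
\end{theorem}

Parts (a) and (b) are proved in Sections~\ref{sec:large} and~\ref{sec:three}. The conclusion of (a) is also true for $r=3$, but naming the sets $W_p$ takes on the order of $n^2\log n$ bits, which we can afford only when $r>3$.

\subsection{Proof of Theorem~\ref{Main}}

Suppose first that $r>3$. By Theorem~\ref{Structure}(a), we can specify $H\in\Forb_r(n,C_k)$ by giving, for each pair $p$, the set $W_p$ and the edges of $H$ that contain $p$ and meet $W_p$. There are at most $n^{rk}$ choices for $W_p$, and at most $rk\,n^{r-3}$ sets of size $r$ contain $p$ and meet $W_p$. Since $\log n\le n^{r-3}$, we get
$$|\Forb_r(n,C_k)|\le\left(n^{rk}\cdot2^{rk\,n^{r-3}}\right)^{\binom n2}\le 2^{rk\,n^{r-1}}.$$

Now suppose that $r=3$. By Theorem~\ref{Structure}(b), we can specify $H$ by giving the graph $G$ and, for each vertex $z$, the sets $A_z$ and $B_z$ and the set of those $(x,y)\in G(A_z,B_z)$ for which $xyz\in H$. Therefore
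$$|\Forb_3(n,C_k)|\le 2^{\binom n2}\left(2^n\cdot2^n\cdot 2^{12(k-1)n}\right)^n<2^{12kn^2},$$
as required. \qed

\section{Proof of Theorem~\ref{Structure} for $r>3$}\label{sec:large}

The next lemma is a variant of~\cite[Lemma~3.2]{KMV}, and we follow the plan of that proof: grow a cycle in $\partial_2H$ along triangles, then enlarge its edges. The use of pairs that can be enlarged while avoiding any small set is also familiar from the delta-system method~\cite{FJ}.

\begin{lemma}\label{Cover}
Let $r,k\ge3$ and let $H$ be a nonempty $C_k$-free $r$-graph. Then there are a pair $p\in\partial_2H$ and a set $W$ of at most $rk$ vertices outside $p$ such that every edge of $H$ containing $p$ meets $W$.
\end{lemma}

\begin{proof}
Suppose not. Taking $W=U\setminus p$, we obtain the following property.
\begin{itemize}
\item[$(*)$] For every $p\in\partial_2H$ and every set $U$ of at most $rk$ vertices, there is an edge $e\in H$ with $p\subset e$ and $(e\setminus p)\cap U=\emptyset$.
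\end{itemize}
Start with any $v_1v_2\in\partial_2H$. For $i=2,\ldots,k-1$ in turn, apply $(*)$ with $p=v_1v_i$ and $U=\{v_1,\ldots,v_i\}$, and pick $v_{i+1}\in e\setminus p$. This is a new vertex, and both $v_iv_{i+1}$ and $v_1v_{i+1}$ lie in $\partial_2H$. So $v_1,\ldots,v_k$ form a cycle in $\partial_2H$.

Put $v_{k+1}=v_1$. For $i=1,\ldots,k$ in turn, let $e_i$ be an edge given by $(*)$ with
$$p=v_iv_{i+1},\qquad U=\{v_1,\ldots,v_k\}\cup e_1\cup\cdots\cup e_{i-1}.$$
This is allowed, since $|U|\le k+(k-1)(r-2)\le rk$. The edges $e_1,\ldots,e_k$ form a copy of $C_k$, a contradiction.
\end{proof}

We now use the deletion procedure of~\cite{MW}, with pairs in place of $(r-1)$-sets.

\medskip
\noindent{\bf Proof of Theorem~\ref{Structure}(a).}
As long as edges remain, apply Lemma~\ref{Cover} to the $r$-graph that they form, put $W_p=W$, and delete all remaining edges that contain $p$. After this step $p$ lies in no edge, so no pair is selected twice. Put $W_p=\emptyset$ for the pairs that are never selected. Every edge of $H$ is deleted at some step. If $p$ is the pair selected at that step, then the edge contains $p$ and meets $W_p$. \qed

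\section{Proof of Theorem~\ref{Structure} for $r=3$}\label{sec:three}

The nearest precedent for this section is in the count of $C_3$-free triple systems by Balogh, Garcia and Methuku~\cite{BGM}. They recover the edges that contain a pair of high codegree from the graph of such pairs and one vertex set for each link, and they count the remaining edges with the Ruzsa--Szemer\'edi theorem. We use the pairs of a maximal linear subgraph instead, which accounts for all edges at once. We then argue that a long path among the neighbors of a vertex closes into a cycle, as one does when counting triangles in graphs with a forbidden cycle (see~\cite{AS,FO}). A maximal matching in the link supplies the closing edge.

\subsection{The construction}

Let $H$ be a $C_k$-free $3$-graph on $[n]$. Fix a maximal linear subgraph $S\subset H$ and, for each vertex $z$, a maximal matching $M_z$ in the link $L_z$ of $z$ in $H$. Define
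$$G=\partial_2S,\qquad A_z=\bigcup_{p\in M_z}p,\qquad B_z=\bigcup_{p\in L_z}p.$$

By the maximality of $S$, every edge of $H$ contains a pair from $G$, so it can be written as $xyz$ with $xy\in G$. As $xy\in L_z$, both $x$ and $y$ lie in $B_z$. By the maximality of $M_z$, one of them, say $x$, lies in $A_z$. Thus $(x,y)\in G(A_z,B_z)$, and Theorem~\ref{Structure}(b) reduces to the following lemma.

\subsection{Finding a cycle if the list is long}

\begin{lemma}\label{Sparse}
For every vertex $z$ we have $|G(A_z,B_z)|\le12(k-1)n$.
\end{lemma}

\begin{proof}
Write $A=A_z$ and $B=B_z$, and suppose that $|G(A,B)|>12(k-1)n$. For $x\in A$, let $x'$ be the partner of $x$ in $M_z$, so that $zxx'\in H$. For $xy\in G$, let $S(xy)$ be the unique edge of $S$ that contains $xy$.

Call $(x,y)\in G(A,B)$ \emph{bad} if $x'\in S(xy)$. At most one edge of $S$ contains $xx'$, so for each $x\in A$ at most two pairs $(x,y)$ are bad. Regard the pairs of $G(A,B)$ that are not bad as the edges of a bipartite graph whose sides are disjoint copies of $A$ and $B$. This graph has at most $2n$ vertices and more than
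$$12(k-1)n-2n>6(k-2)\cdot 2n$$
edges. Repeatedly deleting vertices of degree at most $6(k-2)$ therefore leaves a nonempty subgraph $\Gamma$ of minimum degree greater than $6(k-2)$.

We choose a walk $x_1,\ldots,x_{k-1}$ in $\Gamma$ and edges $e_1,\ldots,e_{k-1}\in H$ such that, for each $i$, the edges $e_1,\ldots,e_i$ form a loose path from $z$ to $x_i$. Take $x_1$ on the $A$-side of $\Gamma$ if $k$ is even and on the $B$-side if $k$ is odd, so that the walk will end on the $A$-side. In either case $x_1\in B$, because $A\subset B$. So we may let $e_1$ be an edge of $H$ containing $z$ and $x_1$.

Suppose that we have reached $x_i$, where $1\le i\le k-2$. Put
$$U_i=(e_1\cup\cdots\cup e_i)\setminus\{x_i\},$$
a set of $2i$ vertices. We reject a neighbor $y$ of $x_i$ in $\Gamma$ if
\begin{enumerate}[(i)]
\item $S(x_iy)$ meets $U_i$, or
\item $y\in A$ and $y'\in U_i$.
\end{enumerate}
Each $u\in U_i$ causes at most two rejections under (i), since at most one edge of $S$ contains $x_iu$. It causes at most one rejection under (ii), since $M_z$ is a matching. Hence at most $6i\le6(k-2)$ neighbors are rejected. Let $x_{i+1}$ be a neighbor that is not rejected, and put $e_{i+1}=S(x_ix_{i+1})$. By rule (i), this edge meets the path only in $x_i$, so it extends the path as required.

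Finally, let $x=x_{k-1}$. As $x$ is on the $A$-side, $(x,x_{k-2})$ is a pair of $G(A,B)$ that is not bad, so $x'\notin e_{k-1}$. By rule (ii) we also have $x'\notin U_{k-2}$. The vertex set of the path is $U_{k-2}\cup e_{k-1}$, so $x'$ is not on the path. The edge $zxx'$ therefore closes $e_1,\ldots,e_{k-1}$ into a copy of $C_k$ in $H$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{Structure}, and with it the proof of Theorem~\ref{Main}.

\section{Concluding remarks}

$\bullet$ Although no container theorem was used, the lists in Theorem~\ref{Structure} form an explicit family of containers for the $C_k$-free $r$-graphs. For $r=3$ there are at most $2^{5n^2/2}$ of them, whatever the value of $k$, and each has at most $12kn^2$ edges. For $r>3$ there are at most $n^{rkn^2/2}$ of them, and each has at most $rk\,n^{r-1}$ edges.

\medskip
\noindent$\bullet$ We have not optimized the constant $4rk$. Our argument does not give the asymptotically sharp exponent of~\cite{BGM,JL}, nor the balanced supersaturation theorem of~\cite{BNS}. It would be interesting to know whether an equally direct encoding can reach the sharp exponent.

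\end{document}
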